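\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Proof}{\noindent{\em Proof: }}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title{\bf DIRAC-JACOBI STRUCTURES NEAR THE LEAVES OF THE
CHARACTERISTIC FOLIATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iglesias and Marrero proved that every leaf of a Dirac-Jacobi structure
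is precontact or locally conformal presymplectic. We study the structure
on a neighbourhood of the whole leaf. If one element of the isotropy
algebra acts on the normal space with eigenvalues of positive real part,
the structure is determined by a finite jet along the leaf, of an order
given by explicit resonances. For precontact leaves the condition on the
eigenvalues is optimal, and so is the order when they are real. In
particular, a Dirac-Jacobi or Jacobi structure is smoothly linearizable
along every precontact leaf with semisimple transverse Lie algebra, and
its germ is classified by the precontact form and a bundle of Lie
algebras. No compactness, integrability or cohomological hypothesis is
needed. We also show that only part of this result extends to the leaves
of the other type.
\end{abstract}

\section{Introduction}

The $\E^1(M)$-Dirac structures of Wade \cite{Wa} include Dirac, Jacobi,
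homogeneous Poisson and precontact structures. Vitagliano \cite{Vi}
extended them to arbitrary line bundles under the name of Dirac-Jacobi
structures. The main theorem of Iglesias and Marrero
\cite[Theorem 4.2]{IM} states that such a structure $L$ induces on each
leaf $F$ of its characteristic foliation either a precontact structure or
a locally conformal presymplectic (l.c.p.) structure.

Later work describes $L$ near a point of $F$. There is a transverse
structure, which is homogeneous Poisson or Jacobi according to the type of
the leaf, and there are splitting theorems and normal forms around
transversals (see \cite{DLM} for Jacobi manifolds and \cite{Sc,Vi} in
general). Coupling descriptions and constructions of Jacobi structures on
fibre bundles are given in \cite{DHW,Va}. These results do not say when
data on $F$ determine $L$ on a neighbourhood of all of $F$.

For Poisson structures this question has been studied at length, and the
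answers require strong hypotheses. At a fixed point, Conn's theorem
\cite{Co} gives a smooth linearization for semisimple Lie algebras of
compact type, and it fails for $\mathfrak{sl}_2(\R)$ \cite{We}. Along a
leaf of positive dimension there is an obstruction even for algebras of
compact type \cite{DW,Vo}. The normal form theorem of Crainic and
M\u{a}rcu\c{t} \cite{CM} assumes that the Poisson homotopy bundle of the
leaf is smooth and compact with vanishing second cohomology. The compact
theory does not apply directly to a precontact leaf, whose isotropy
algebra has a nonzero real character and so never integrates to a compact
group.

Our aim is to show that this character makes the structure more rigid.
We prove that {\em $L$ is smoothly linearizable along every precontact
leaf whose transverse Lie algebra is semisimple}, of any real rank and
whatever the topology of the leaf. This is a special case of a finite
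determinacy theorem for leaves of both types. As in the normal forms of
\cite{BLM,Sc}, our equivalences combine a change of coordinates with a
gauge transformation. For Jacobi structures no gauge transformation is
needed.

Several ingredients are known. The analytic argument adapts Sternberg's
theory of contractions \cite{St}, in the deformation form of \cite{BLW}.
When $F$ is a point, the semisimple case is an easy consequence of
Sternberg's theorem; what is new is the statement along an arbitrary
leaf. Euler-like vector fields are used to obtain normal forms in
\cite{BLM,Sc}, for singular foliations along a leaf in \cite{LR}, and for
Loday brackets at a point in \cite{Li}. The cohomological step is
modelled on \cite{Ma1}, and the linear model on \cite{Ma2,Vo}.

Section 2 fixes the notation. In Section 3 we prove that $L$ is
determined by a finite jet along $F$ as soon as one element of the
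isotropy algebra has normal eigenvalues of positive real part, and we
bound the order of the jet (Theorem \ref{main}). In Section 4 we deduce
the linearization theorem and classify the germs along precontact leaves
with semisimple transverse algebra (Theorem \ref{precontact}). It is
natural to expect linearization also along l.c.p.\ leaves with nonzero
Lee class. We prove it for the transverse structure, and along the whole
leaf under a further condition on the Lee class (Theorem \ref{lcp}), but
we show that it is false in general (Example \ref{counter}). In Section 5
we prove the converse of Theorem \ref{main} for precontact leaves
(Theorem \ref{optimal}). We do not obtain an exact criterion for l.c.p.\
leaves, and we prove that the order of the jet is optimal only for real
eigenvalues.

\section{Dirac-Jacobi structures and their leaves}

We work in the $C^\infty$ category. The material of Sections 2.1 and 2.2,
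apart from Lemma \ref{embedded}, can be found in \cite{IM,Sc,Vi}.

\subsection{Definition and flows}

Let $\ell\to M$ be a line bundle, $D\ell$ the Lie algebroid of its
derivations and $\one$ the identity derivation. An {\em Atiyah form} is
an $\ell$-valued form on $D\ell$. The Atiyah 1-forms are the sections of
$J^1\ell$, and every closed Atiyah form is exact. On
$\E=D\ell\oplus J^1\ell$ we have the pairing and the bracket
\[
\pair{e,e'}=\psi(\Delta')+\psi'(\Delta),\qquad
\br{e,e'}=([\Delta,\Delta'],\mathcal L_\Delta\psi'-i_{\Delta'}d\psi),
\]
for $e=(\Delta,\psi)$ and $e'=(\Delta',\psi')$. We write $\Delta_e=\Delta$
and denote by $\rho(e)$ the symbol of $\Delta$. The operator
$\ad_e=\br{e,\cdot}$ is a derivation of the pairing and of the bracket,
and $\br{e,e'}+\br{e',e}=d\pair{e,e'}$.

A {\em Dirac-Jacobi structure} is a maximally isotropic sub-bundle
$L\subset\E$ whose sections are closed under the bracket. For trivial
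$\ell$ this is an $\E^1(M)$-Dirac structure. The Jacobi structures on
$\ell$ correspond to those $L$ that are transverse to $D\ell$.

An automorphism $\Phi$ of $\ell$ acts on $\Gamma(\E)$ by pull-back, and a
closed Atiyah 2-form $B$ acts by the {\em gauge transformation}
$e^B(\Delta,\psi)=(\Delta,\psi+i_\Delta B)$. The {\em flow} of a
time-dependent section $v_t=(\Delta_t,\psi_t)$ is the family of operators
$S_t$ with $S_0=\mathrm{id}$ and $\p_tS_t=S_t\circ\ad_{v_t}$. If $\Phi_t$
is the flow of $\Delta_t$, then
\begin{equation}\label{flow}
S_t=e^{-db_t}\circ\Phi_t^*,\qquad b_t=\int_0^t\Phi_s^*\psi_s\,ds .
\end{equation}
The flow preserves the pairing and the bracket, so
$S_t\,\ad_w\,S_t^{-1}=\ad_{S_tw}$. It preserves $L$ if $v_t\in\Gamma(L)$.

\subsection{The leaves of the characteristic foliation}

The bundle $L$ is a Lie algebroid with anchor $\rho$, and it acts on
$\ell$. Let $F$ be a leaf of codimension $n$, with normal bundle $N$. The
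transitive Lie algebroid $A=L_{|F}$ acts on $\ell_F=\ell_{|F}$, and on
$N$ through the Lie bracket of vector fields. Its isotropy bundle
$\g=\ker\rho_{|A}$ has rank $n+1$ and acts on $\ell_F$ by a character
$\phi$, given by $\Delta_a=\phi(a)\one$. Parallel transport for a
splitting $TF\to A$ shows that $\g$, together with $\phi$ and the action
on $N$, is locally trivial.

The formula $\Omega_F(\Delta,\Delta')=\psi(\Delta')$, for
$(\Delta,\psi)\in A$, defines a 2-form on the projection of $A$ to
$D\ell$. There are two cases \cite{IM,Vi}.
\begin{itemize}
\item[{\it i)}] If $\phi\neq0$, this projection is $D\ell_F$ and
$\Omega_F=d\eta_F$ for a unique $\ell_F$-valued 1-form $\eta_F$ on $F$.
The leaf is {\em precontact}.
\item[{\it ii)}] If $\phi=0$, the projection is the image of a flat
connection $\nabla$ on $\ell_F$, and $d_\nabla\Omega_F=0$. The leaf is
{\em l.c.p.} The logarithm of the absolute value of the holonomy of
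$\nabla$ is the {\em Lee class} in $H^1(F;\R)$.
\end{itemize}
In both cases $A\cap D\ell=\ker\Omega_F$.

The 1-jets along $F$ of the sections of $\ell$ that vanish on $F$ form a
bundle $\h=N^*\otimes\ell_F$. It is orthogonal to $A$, hence contained in
$\g$ with corank one, and $\phi$ vanishes on it. Since
$\br{e,du}=d(\Delta_eu)$, it is an ideal of $A$, and the bracket acts on
it by the tensor product representation. Its fibre is the {\em transverse
Lie algebra} of $F$.

\begin{lemma}\label{embedded}
If no nonzero vector of $N_x$ is annihilated by $\g_x$, then $F$ is
embedded.
\end{lemma}
\Proof The hypothesis does not depend on $x\in F$. Let $P$ be a small
neighbourhood of $x$ in the leaf and $p$ a tubular projection onto $P$.
Since $dp\circ\rho$ is surjective on $L$ near $x$, a basis of $\g_x$
extends to sections of $L$ with $p$-vertical anchors. These anchors
vanish on $P$, and their normal derivatives at $x$ have no common kernel.
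So near $x$ they have no common zero outside $P$. There the rank of
$\rho_{|L}$ exceeds $\dim F$, and hence $F$ coincides with $P$ near
$x$.\QED

\subsection{Equivalence and determinacy along a leaf}

Let $F$ be embedded and let $I$ be the ideal of functions vanishing on
it. From now on all objects are germs along $F$.

Two structures $L$ and $L'$ {\em agree to order $k$} if
$\pair{\Gamma(L'),\Gamma(L)}\subset I^{k+1}\Gamma(\ell)$, that is, if
they have the same $k$-jet along $F$. They are {\em equivalent} if
$L=e^B\Phi^*L'$, where $\Phi$ is an isomorphism of line bundles that
restricts to the identity of $\ell_F$, and $B$ is closed and pulls back
to zero on $F$. They are {\em isotopic} if $L=S_1L'$ for the flow of a
time-dependent section that vanishes on $F$. Isotopies can be
concatenated, and by (\ref{flow}) isotopic structures are equivalent.

\begin{definition}
$L$ is {\em $k$-determined} along $F$ if every Dirac-Jacobi structure
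that agrees with $L$ to order $k$ is isotopic to $L$. It is {\em finitely
determined} if this holds for some $k$.
\end{definition}

The following form of Moser's argument removes the gauge transformation
in the Jacobi case.

\begin{lemma}\label{moser}
If $L$ is a Jacobi structure and $L'$ is isotopic to $L$, then
$L'=\Phi^*L$ for an automorphism $\Phi$ of $\ell$ that is the identity on
$\ell_F$.
\end{lemma}
\Proof Let $S_t$ be the flow of $v_t\in I\Gamma(\E)$, with $S_1L'=L$. By
(\ref{flow}), all the structures $L_t=S_tL'$ induce the same $\Omega_F$,
so they are transverse to $D\ell$ near $F$. Write $S_tv_t=\Delta_t+w_t$,
with $\Delta_t\in I\Gamma(D\ell)$ and $w_t\in\Gamma(L_t)$, and let
$\Phi_t^*$ be the flow of $-\Delta_t$. Then $\Phi_t^*S_t$ is the flow of
$S_t^{-1}w_t\in\Gamma(L')$. Hence $\Phi_1^*L=\Phi_1^*S_1L'=L'$.\QED

\section{Contractions and finite determinacy along a leaf}

Given $\kappa\in\R$ and $\lambda_1,\dots,\lambda_n\in\mathbb C$, a
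{\em resonance of order $j$} is a relation
\begin{equation}\label{res}
m_1\lambda_1+\dots+m_n\lambda_n=\kappa+\sum_{i\in J}(\lambda_i-\kappa),
\end{equation}
where the $m_i\geq0$ are integers with sum $j$, and
$J\subset\{1,\dots,n\}$ has at most two elements. If all the real parts
$\mathrm{Re}\,\lambda_i$ lie in $[\alpha,\beta]$, with $\alpha>0$, then
every resonance satisfies
\begin{equation}\label{gamma}
j\alpha\leq\gamma:=\max(\kappa,\,2\beta-\kappa).
\end{equation}
Note that $\gamma\geq\beta$.

Next, let $\sigma_t$, $0\leq t\leq1$, be a time-dependent section of $A$
such that the flow of $\rho(\sigma_t)$ is defined on all of $F$ and is
the identity at time 1. On any representation of $A$, the equation
$\p_tT_t=T_t\circ\sigma_t$, $T_0=\mathrm{id}$, then defines a bundle
automorphism $T=T_1$ over the identity. We call $\sigma_t$ a
{\em contraction of type $(\alpha,\beta,\kappa)$}, where
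$0<\alpha\leq\beta$, if $T=e^\kappa$ on $\ell_F$ and the eigenvalues of
$T$ on $N$ have moduli in $[e^\alpha,e^\beta]$. The name reflects the
fact that the corresponding map of a neighbourhood of $F$ has normal
derivative $T^{-1}$.

We will prove two theorems, the first by means of the second.

\begin{theorem}\label{main}
Let $F$ be a leaf, of either type, of a Dirac-Jacobi structure $L$.
Suppose that for some $x\in F$ there is an $a\in\g_x$ whose eigenvalues
$\lambda_1,\dots,\lambda_n$ on $N_x$ have positive real part, and put
$\kappa=\phi(a)$. Then $F$ is embedded and $L$ is finitely determined
along $F$. More precisely, if $k\geq1$ and there is no resonance of order
greater than $k$, then $L$ is $k$-determined.
\end{theorem}

\begin{theorem}\label{contraction}
Let $F$ be an embedded leaf with a contraction of type
$(\alpha,\beta,\kappa)$, let $\gamma=\max(\kappa,2\beta-\kappa)$ and let
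$k\geq1$. If $H^2(A;S^jN^*\otimes\ell_F)=0$ for $k<j\leq\gamma/\alpha$,
then $L$ is $k$-determined along $F$.
\end{theorem}

We need an algebraic lemma and an analytic one. Suppose that $L'$ agrees
with $L$ to order $j-1$, where $j\geq2$. Choose an isotropic complement
of $L$ and write $L'=\{w+Cw\mid w\in L\}$, with $C$ taking values in the
complement. The 2-form $c(w_1,w_2)=\pair{Cw_1,w_2}$ on $L$ has
coefficients in $I^j$. Modulo $I^{j+1}$ it defines
\[
\bar c(L')\in\Gamma(\wedge^2A^*\otimes S^jN^*\otimes\ell_F),
\]
which vanishes if and only if $L'$ agrees with $L$ to order $j$. In the
same way, for $v\in I^j\Gamma(\E)$ the 1-form
$v^\flat=\pair{v,\cdot}_{|L}$ defines a section $\bar v$ of
$A^*\otimes S^jN^*\otimes\ell_F$, and every section arises in this way.
Since $\rho(L)$ is tangent to $F$, the differential $d_L$ preserves the
powers of $I$ and induces $d_A$ on these quotients.

\begin{lemma}\label{jets}
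{\it i)} $d_A\bar c(L')=0$.

{\it ii)} If $S_t$ is the flow of $v_t\in I^j\Gamma(\E)$, then $S_1L'$
agrees with $L$ to order $j-1$, and
$\bar c(S_1L')=\bar c(L')-d_A\int_0^1\bar v_t\,dt$.
\end{lemma}
\Proof For $v\in\Gamma(\E)$ and $w_1,w_2\in\Gamma(L)$, the identities of
Section 2.1 give
\begin{equation}\label{dL}
\begin{split}
\pair{\br{v,w_1},w_2}&=-\Delta_{w_1}\pair{v,w_2}+\Delta_{w_2}\pair{v,w_1}
+\pair{v,\br{w_1,w_2}}\\
&=-d_Lv^\flat(w_1,w_2).
\end{split}
\end{equation}
Moreover, $\br{I^r\Gamma(\E),I^s\Gamma(\E)}\subset I^{r+s-1}\Gamma(\E)$.

{\it i)} Expand $0=\pair{\br{w_1+Cw_1,w_2+Cw_2},w_3+Cw_3}$. The term
without $C$ is zero. By (\ref{dL}) and the invariance of the pairing, the
terms linear in $C$ add up to $d_Lc(w_1,w_2,w_3)$. The others lie in
$I^{2j-1}\Gamma(\ell)\subset I^{j+1}\Gamma(\ell)$.

{\it ii)} Put $Q_r=I\Gamma(L)+I^r\Gamma(\E)$ and let
$v\in I^j\Gamma(\E)$. The operator $\ad_v$ raises the order of vanishing
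by $j-1\geq1$. By (\ref{dL}) it maps $\Gamma(L)$ into $Q_j$, and then by
the Leibniz rule it maps $Q_j$ into $Q_{j+1}$. Modulo $I^{j+1}$, the
expansion of $S_1$ in iterated integrals of the $\ad_{v_t}$ is a finite
sum. Therefore
\[
S_1(w+Cw)\equiv w+Cw+\int_0^1\br{v_t,w}\,dt\pmod{Q_{j+1}}
\]
for $w\in\Gamma(L)$. Now pair with $\Gamma(L)$ and use (\ref{dL}).\QED

\begin{lemma}\label{series}
Let $f$ be a germ of diffeomorphism that fixes $F$ pointwise and maps
each fibre of a tubular neighbourhood to itself. Let $T$ be the pull-back
operator of an automorphism of a vector bundle $W$ that covers $f$.
Suppose that, at each point of $F$, the normal derivative of $f$ has
spectral radius at most $e^{-\alpha}<1$ and $T$ has spectral radius at
most $e^\gamma$ on the fibre of $W$. If $(k+1)\alpha>\gamma$ and
$u\in I^{k+1}\Gamma(W)$, then $\sum_{r\geq0}T^ru$ converges in the
$C^\infty$ topology, near $F$, to an element of $I^{k+1}\Gamma(W)$. If
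the data depend smoothly on $\tau\in[0,1]$, so does the sum.
\end{lemma}
\Proof Fix $x_0\in F$ and use coordinates $(x,y)$ with $F=\{y=0\}$ and
$y$ linear on the fibres. The parameter $\tau$ is included in $x$. Then
$Tu(x,y)=G(x,y)\,u(x,f(x,y))$ for a matrix function $G$, and
$f(x,0)=0$. Choose $\delta\in(e^{-\alpha},1)$ and $K>e^\gamma$ with
$\delta^{k+1}K<1$. For suitable norms, we have $\|\p_yf\|\leq\delta$ and
$\|G\|\leq K$ on the product of a compact neighbourhood of $x_0$ with a
small closed ball. This set is mapped into itself. On it,
$T^ru=G_r\,u(x,y_r)$, where
\[
y_0=y,\quad y_{r+1}=f(x,y_r),\qquad G_0=1,\quad G_{r+1}=G_r\,G(x,y_r).
\]

We claim that every derivative of $y_r$ in $(x,y)$ is bounded by
$\delta^r$ times a polynomial in $r$. For $y_r$ itself this is clear. For
a derivative $D$ of positive order, $Dy_{r+1}=\p_yf(x,y_r)\,Dy_r+R_r$.
Each term of $R_r$ either contains a derivative of $y_r$ of lower order,
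or is a pure $x$-derivative of $f$, which is $O(|y_r|)$. The claim
follows by induction on the order.

In particular, each derivative of $G(x,y_r)$ is bounded uniformly in $r$.
By the Leibniz rule, every derivative of $G_r$ is then bounded by $K^r$
times a polynomial in $r$. Finally, $u=\sum_{|m|=k+1}y^mu_m$ with $u_m$
smooth, so every derivative of $T^ru$ is bounded by $(\delta^{k+1}K)^r$
times a polynomial in $r$. The series is intrinsic, so the local sums
agree on overlaps. They vanish to order $k+1$ on $F$ because each term
does.\QED

\medskip\noindent{\it Proof of Theorem \ref{contraction}:} Let $L'$ agree
with $L$ to order $k$. If $k+1\leq\gamma/\alpha$, then Lemma \ref{jets}
with $j=k+1$ and the vanishing of $H^2$ give an isotopy from $L'$ to a
structure that agrees with $L$ to order $k+1$. Repeating this, we may
assume that $(k+1)\alpha>\gamma$.

Let $p$ be a tubular projection onto $F$, let $\sigma_t$ be the
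contraction and put $X_t=\rho(\sigma_t)$. The map $dp\circ\rho$ is
surjective on $L$ and on $L'$ near $F$. Using right inverses of it, we
extend $\sigma_t$ to $e_t\in\Gamma(L)$ and $e_t'\in\Gamma(L')$ such that
both anchors are $p$-related to $X_t$ and
$e_t'-e_t\in I^{k+1}\Gamma(\E)$. For $\tau\in[0,1]$, let $T_{t,\tau}$ be
the flow of $e_t+\tau(e_t'-e_t)$, and put $T_\tau=T_{1,\tau}$. Then $T_0$
preserves $L$ and $T_1$ preserves $L'$. The base map of $T_\tau$ fixes
$F$ pointwise and maps each fibre of $p$ to itself.

Since $k\geq1$, the action of $T_\tau$ on $\E_{|F}$ does not depend on
$\tau$. It preserves $J^1\ell=(D\ell)^*\otimes\ell$. The quotient
$(D\ell)_{|F}$ is filtered with successive quotients $\R\one$, $TF$ and
$N$, and $T_\tau$ is the identity on the first two. So the eigenvalues on
$\E_{|F}$ are among $1$, $\zeta$, $e^\kappa$ and $e^\kappa/\zeta$, where
$\zeta$ runs over the eigenvalues on $N$. Their moduli lie between
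$\min(1,e^{\kappa-\beta})$ and $e^\gamma$. It follows that the spectral
radius is at most $e^\gamma$ both on $\E_{|F}$ and on
$A^*\otimes A^*\otimes\ell_F$.

Differentiating the equation of the flow with respect to $\tau$ gives
\[
\p_\tau T_\tau=\ad_{u_\tau}\circ T_\tau,\qquad
u_\tau=\int_0^1T_{t,\tau}(e_t'-e_t)\,dt\in I^{k+1}\Gamma(\E).
\]
By Lemma \ref{series}, $v_\tau=-\sum_{r\geq0}T_\tau^ru_\tau$ is a smooth
family in $I^{k+1}\Gamma(\E)$, and $v_\tau-T_\tau v_\tau=-u_\tau$. If
$S_\tau$ is its flow, then
\[
\p_\tau(S_\tau T_\tau S_\tau^{-1})
=S_\tau\,\ad_{v_\tau+u_\tau-T_\tau v_\tau}\,T_\tau S_\tau^{-1}=0 .
\]
Thus $S_1T_1S_1^{-1}=T_0$, and $L''=S_1L'$ is preserved by $T_0$.

By Lemma \ref{jets}, $L''$ agrees with $L$ to order $k$. The pairing
between $L''$ and $L$ is therefore a section $c\in I^{k+1}\Gamma(W)$,
where $W=(L'')^*\otimes L^*\otimes\ell$, and $T_0c=c$. Since
$W_{|F}=A^*\otimes A^*\otimes\ell_F$, Lemma \ref{series} gives
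$c=T_0^rc\to0$ near $F$. Hence $L''=L^\perp=L$.\QED

\medskip\noindent{\it Proof of Theorem \ref{main}:} The leaf is embedded
by Lemma \ref{embedded}. Let $\alpha$ and $\beta$ be the least and the
greatest of the $\mathrm{Re}\,\lambda_i$. For $z\in F$, let $C_z$ be the
set of elements $b$ of the radical of $\g_z$ such that $\phi(b)=\kappa$
and the eigenvalues of $b$ on $N_z$ have real parts in $[\alpha,\beta]$.
By Lie's theorem these eigenvalues are linear functions of $b$, so $C_z$
is convex.

To see that $C_x$ is not empty, write $a=b+s$, with $b$ in the radical
and $s$ in a Levi factor. Then $\phi(s)=0$. On each irreducible
subquotient of the $\g_x$-module $N_x\otimes\mathbb C$, the element $b$
acts as a scalar and $s$ has trace zero. So each eigenvalue of $b$ is an
average of eigenvalues of $a$, and $b\in C_x$. By local triviality and a
partition of unity, there is a section $\sigma$ of $\g$ with
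$\sigma(z)\in C_z$ for all $z\in F$. The family $\sigma_t=\sigma$ has
$T=\exp\sigma$, so it is a contraction of type $(\alpha,\beta,\kappa)$.

Now let $j>k$ and $W=S^jN^*\otimes\ell_F$. The element $a$ has
eigenvalues $\kappa-\lambda_i$ on $\h_x$, and it acts as zero on the
one-dimensional algebra $\g_x/\h_x$. For $q\leq2$, its eigenvalues on
$\wedge^q\g_x^*\otimes W_x$ are thus of the form
\[
\kappa+\sum_{i\in J}(\lambda_i-\kappa)-\sum_im_i\lambda_i,\qquad
|J|\leq2,\quad |m|=j .
\]
None of them is zero, by hypothesis. Since $a$ acts trivially in
cohomology, $H^q(\g_x;W_x)=0$ for $q\leq2$. For a transitive Lie
algebroid there is a spectral sequence converging to $H^\bullet(A;W)$
with $E_2^{p,q}=H^p(F;\mathcal H^q)$, where $\mathcal H^q$ is a flat
bundle with fibre $H^q(\g_x;W_x)$ \cite[Section 7.4]{Mk}. Therefore
$H^2(A;W)=0$, and Theorem \ref{contraction} applies. By (\ref{gamma}),
the hypothesis on resonances holds for large $k$.\QED

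\begin{examples}{\rm
{\bf 1.- Projectivized nilpotent orbits.} Let $\mathfrak s$ be a real
semisimple Lie algebra. The projective space of
$\mathfrak s^*\cong\mathfrak s$ carries a Jacobi structure on the dual of
the tautological line bundle. If $(e,h,f)$ is an
$\mathfrak{sl}_2$-triple, the orbit of $[e]$ is a contact leaf with
normal space $\mathrm{Hom}(\R e,\mathfrak s/[\mathfrak s,e])$. The
element $-h/2$ gives $\kappa=1$ and $\lambda_i=1+d_i/2$, where the
$d_i\geq0$ are the highest weights of the triple on $\mathfrak s$. So the
structure is finitely determined along each of these leaves.

{\bf 2.- An l.c.p.\ leaf.} If a Jacobi structure $(\Lambda,E)$ vanishes
at a point which is a hyperbolic source or sink of $E$, then Theorem
\ref{main} applies to this point with $\kappa=0$.}
\end{examples}

\section{Leaves with semisimple transverse Lie algebra}

\subsection{Precontact leaves}

Let $F$ be an embedded precontact leaf. Identify a neighbourhood of $F$
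with a neighbourhood of the zero section of $p:N\to F$, and $\ell$ with
$p^*\ell_F$. Take local coordinates $x^1,x^2,\dots$ on $F$, linear fibre
coordinates $y^i$ and a local frame of $\ell_F$. Then $D\ell$ has the
basis $\p_0=\one$, $\p_\mu=\p/\p x^\mu$ ($\mu\geq1$), $\p_i=\p/\p y^i$.
Let $\ep^\mu,\ep^i$ be the dual basis of $J^1\ell$. Greek indices include
$0$, and repeated indices are summed. Near $F$, the bundle $L$ is
transverse to the span of the $\p_i$ and the $\ep^\mu$. So it has a
unique frame
\begin{equation}\label{frame}
H_\mu=\p_\mu+\Gamma^i_\mu\p_i+\Omega_{\mu\nu}\ep^\nu,\qquad
V^i=\ep^i-\Gamma^i_\mu\ep^\mu+\pi^{ij}\p_j ,
\end{equation}
with $\Omega$ and $\pi$ skew-symmetric. On $F$ we have $\Gamma=0$,
$\pi=0$ and $\Omega=\Omega_F$. We call $L$ {\em linear} if $\Gamma$,
$\pi$ and $\Omega-\Omega_F$ are linear in $y$. In general, replacing
these three by their linear parts defines a sub-bundle
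$L_{\rm lin}$ that agrees with $L$ to order 1.

\begin{theorem}\label{precontact}
{\it i)} Let $F$ be a precontact leaf whose transverse Lie algebra has
only inner derivations, for instance a semisimple one. Then $F$ is
embedded and $L$ is $1$-determined along $F$. In particular, $L$ is
isotopic to $L_{\rm lin}$.

{\it ii)} Fix a connected manifold $F$, a line bundle $\ell_F$, an
$\ell_F$-valued 1-form $\eta$ and a real semisimple Lie algebra $\h_0$.
Consider the germs of Dirac-Jacobi structures that have $(F,\ell_F,\eta)$
as a precontact leaf with transverse algebra $\h_0$. The map
$L\mapsto\h$ is a bijection from their equivalence classes to the
isomorphism classes of Lie algebra bundles over $F$ with fibre $\h_0$. If
$\eta$ is a contact form, these germs are Jacobi structures, and the
classification holds up to isomorphism of Jacobi structures.
\end{theorem}

We first describe the linear structures, following the Poisson case
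\cite{Ma2,Vo}. There is an extension of Lie algebroids
$0\to\h\to A\to D\ell_F\to0$, with the splitting $s(\p_\mu)=H_{\mu|F}$.

\begin{lemma}\label{linear}
{\it i)} $L_{\rm lin}$ is a Dirac-Jacobi structure.

{\it ii)} A linear structure on $N=\h^*\otimes\ell_F$ is determined by
$\Omega_F$, the extension $A$ and the splitting $s$.

{\it iii)} Let $L$ be linear, and regard a bundle map $b:D\ell_F\to\h$ as
the Atiyah 1-form $b_{\mu i}(x)y^i\ep^\mu$. Then $e^{db}L$ is linear and
isotopic to $L$, and it corresponds to the data $(\Omega_F,A,s+b)$.
\end{lemma}
\Proof {\it i)} For $r>0$, let $\mathcal M_r$ be the following composite:
apply $e^{-p^*\Omega_F}$, pull back by $(x,y)\mapsto(x,ry)$, apply
$(\Delta,\psi)\mapsto(\Delta,\psi/r)$, and apply $e^{p^*\Omega_F}$. Each
step preserves the class of Dirac-Jacobi structures. The composite
replaces each coefficient $u$ of $\Gamma$, $\pi$ and $\Omega-\Omega_F$ by
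$u(x,ry)/r$. This family extends smoothly to $r=0$ with value
$L_{\rm lin}$, which is therefore involutive. We also see that $L$ is
linear if and only if all the $\mathcal M_r$ fix it.

{\it ii)} The brackets of the sections (\ref{frame}) have vertical
$D\ell$-component, so they are combinations of the $V^k$. Evaluating
their $J^1\ell$-components on $\p_k$ gives
\begin{gather*}
\br{V^i,V^j}=(\p_k\pi^{ij})V^k,\qquad
\br{H_\mu,H_\nu}=(\p_k\Omega_{\mu\nu})V^k,\\
\br{H_\mu,V^i}=(\p_k\Gamma^i_\mu+\delta_{\mu0}\delta^i_k)V^k .
\end{gather*}
So the structure functions of $A$ in the frame $s(\p_\mu),\ep^i$
determine the linear parts of $\pi$, $\Omega$ and $\Gamma$.

{\it iii)} The transformation $e^{db}$ is the time-one flow of $(0,-b)$,
which vanishes on $F$. It commutes with $\mathcal M_r$ because $b$ is
linear in $y$, so $e^{db}L$ is linear. Along $F$ it is an isomorphism of
extensions, and it sends $H_\mu$ to $H_\mu-b_{\mu i}\ep^i$. The new
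splitting thus corresponds to $s+b$.\QED

\medskip\noindent{\it Proof of Theorem \ref{precontact}:} {\it i)} Take
$a\in\g_x$ with $\phi(a)=1$. After subtracting an element of $\h_x$, we
may assume that $a$ acts trivially on $\h_x=N_x^*\otimes\ell_x$. Then $a$
acts as the identity on $N_x$. With $\kappa=\lambda_i=1$, every resonance
(\ref{res}) has order 1, so Theorem \ref{main} applies with $k=1$.

{\it ii)} An equivalence induces an isomorphism of the bundles $\h$, so
the map is well defined. Let $\mathrm{Der}(\h)$ be the transitive Lie
algebroid of those derivations of the vector bundle $\h$ that are also
derivations of its bracket. Since $\h_0$ is semisimple, the isotropy
bundle of $\mathrm{Der}(\h)$ is $\h$. Hence the natural map
\begin{equation}\label{product}
A\longrightarrow D\ell_F\times_{TF}\mathrm{Der}(\h)
\end{equation}
is an isomorphism of extensions. If two germs have isomorphic bundles
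$\h$, Lemma \ref{linear} now shows that their linear models differ by an
isomorphism of the normal bundles and an isotopy. By {\it i)} the germs
are equivalent. If $\eta$ is contact, then $\ker\Omega_F=0$, and Lemma
\ref{moser} turns these isotopies into isomorphisms of Jacobi structures.

Conversely, given $\h$, define $A$ by (\ref{product}) and choose a
splitting $s$. Let $U\subset F$ be an open set over which $\h$ and
$\ell_F$ are trivial. The linear Poisson structure $\pi$ of $\h_0^*$ is
homogeneous for the Euler vector field. Pull back the associated
Dirac-Jacobi structure to $U\times\h_0^*$ and apply $e^{d\eta}$. The
result is the linear structure with this $\pi$, $\Gamma_0^i=-y^i$,
$\Gamma^i_\mu=0$ for $\mu\geq1$, and $\Omega=d\eta$. Its extension is
$A_{|U}$. By Lemma \ref{linear} {\it iii)} we can change its splitting to
$s$, and by Lemma \ref{linear} {\it ii)} the resulting structures agree
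on overlaps.\QED

\subsection{Locally conformal presymplectic leaves}

Let $F$ be an embedded l.c.p.\ leaf and $Q$ the fibre over $x\in F$ of a
tubular projection $p$. Then $L$ induces on $Q$ the {\em transverse
Jacobi structure}, which vanishes at $x$ \cite[Section 6]{Vi}.

\begin{theorem}\label{lcp}
Let $F$ be an l.c.p.\ leaf with semisimple transverse Lie algebra $\h_0$.
Then $F$ is embedded, and:

{\it i)} If the Lee class is not zero, the transverse Jacobi structure at
each point is isomorphic to the linear Poisson structure of $\h_0^*$ near
the origin.

{\it ii)} If the Lee class is not zero on the orbits of some smooth loop
of diffeomorphisms of $F$ based at the identity, for instance a circle
action, then $L$ is $1$-determined along $F$.
\end{theorem}
\Proof The leaf is embedded by Lemma \ref{embedded}, since the coadjoint
representation of $\h_0$ has no nonzero invariant vector.

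{\it i)} Choose a loop at $x$ on which the Lee class is not zero, and a
compactly supported time-dependent vector field $X_t$ on $F$ that has it
as an integral curve. Let $V\subset D\ell$ consist of the derivations
with $p$-vertical symbol, and let $V^\circ\subset J^1\ell$ be its
annihilator. Near $F$, the bundle $L$ is transverse to
$V\oplus V^\circ$. So there is $e_t\in\Gamma(L)$ with anchor $p$-related
to $X_t$ and with $J^1\ell$-component in $V^\circ$. In (\ref{flow}), the
form $b_1$ then pulls back to zero on $Q$. Hence $\Phi_1$ restricts to an
automorphism $\Phi$ of the transverse Jacobi structure. It acts on
$\ell_x$ by a scalar of absolute value different from 1.

The inner automorphisms have finite index in $\mathrm{Aut}(\h_0)$. They
are realized on $\h_x=T_x^*Q\otimes\ell_x$ by composing Hamiltonian flows
of sections that vanish at $x$, and these flows act trivially on
$\ell_x$. Replacing $\Phi$ by a suitable power composed with such flows,
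we may assume that it acts trivially on $\h_x$ and by $c^{-1}$ on
$\ell_x$, with $0<c<1$.

In a chart centred at $x$, write $\Phi^*u(y)=g(y)u(f(y))$. Then
$g(0)=c^{-1}$ and $df_0=c\cdot\mathrm{id}$. By Sternberg's theorem
\cite{St}, a smooth germ with this linear part is smoothly linearizable,
so we may assume that $f(y)=cy$. In the frame of $\ell$ given by the
convergent product $\prod_{r\geq0}c\,g(c^ry)$, we have
$\Phi^*u(y)=c^{-1}u(cy)$. Invariance of the Jacobi structure
$(\Lambda,E)$ now reads $\Lambda^{ij}(cy)=c\,\Lambda^{ij}(y)$ and
$E^i(cy)=E^i(y)$. Hence $\Lambda$ is linear and $E=E(0)=0$.

{\it ii)} Let $X_t$ generate the loop. After running it twice and
reversing it if necessary, $\nabla$ gives $T=e^\kappa$ on $\ell_F$ for a
constant $\kappa>0$. The structure group $\mathrm{Aut}(\h_0)$ of $\h$ has
finitely many components, so it reduces to a compact subgroup. Thus $\h$
has a connection that preserves both the bracket and a Euclidean metric.
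The map $A\to\mathrm{Der}(\h)$ is surjective, so $X_t$ lifts to a section
$\sigma_t$ of $A$ that acts on $\h$ by this connection. Then $T$ is
orthogonal on $\h$, and its eigenvalues on $N=\h^*\otimes\ell_F$ have
modulus $e^\kappa$. So $\sigma_t$ is a contraction of type
$(\kappa,\kappa,\kappa)$. Here $\gamma/\alpha=1$, and Theorem
\ref{contraction} applies with $k=1$ and no cohomological condition.\QED

Weinstein's example for $\mathfrak{sl}_2(\R)$ \cite{We} shows that
{\it i)} fails when the Lee class is zero. The next example shows that a
nonzero Lee class does not suffice in {\it ii)}. It uses the Poisson
obstruction of \cite{DW,Vo}.

\begin{example}\label{counter}{\rm
Let $F=(S^1\times S^2)\,\#\,(S^1\times S^2)$. Take a closed 1-form
$\omega$ dual to the sphere of the first summand, and a closed 2-form
$\theta$ dual to the circle of the second, with disjoint supports. The
sphere $\Sigma$ of the second summand lies in
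$O=F\setminus\mathrm{supp}\,\omega$, and $\int_\Sigma\theta=1$. Let
$\ell_F$ be the trivial line bundle with the flat connection $d+\omega$.
Put $M=\mathfrak{so}(3)^*\otimes\ell_F$ and $\ell=p^*\ell_F$.

A parallel frame over $U\subset F$ identifies $p^{-1}(U)$ with
$U\times\mathfrak{so}(3)^*$. There we take the Dirac structure
$TU\oplus\mathrm{graph}(\pi)$, with $\pi$ the linear Poisson structure.
The associated Dirac-Jacobi structures glue to a structure $L_0$, because
$u(y)\mapsto c^{-1}u(cy)$ preserves the linear bracket. The zero section
is an l.c.p.\ leaf with nonzero Lee class and transverse algebra
$\mathfrak{so}(3)$. Over $O$, use the given frame and replace each
$X\in TO$ by $X+|y|^2i_X\theta$. This is again a Dirac structure, since
$|y|^2$ is a Casimir function and $\theta$ is closed. Extending it by
$L_0$, we obtain a structure $L_1$ that agrees with $L_0$ to order 1.

Over $O$, the leaves other than $F$ are the components of the sets
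$O\times\{|y|=r\}$. Their 2-forms are $\varpi_r$ for $L_0$ and
$\varpi_r+r^2\theta$ for $L_1$, where $\varpi_r$ is the symplectic form
of the coadjoint sphere, of area $4\pi r$. An equivalence maps leaves to
leaves, and it changes these forms only by a constant factor and an exact
form. Apply this over a relatively compact connected neighbourhood of
$\Sigma$ in $O$, with $r$ small. The periods of $L_0$ on a leaf form a
cyclic group, so $4\pi r$ and $r^2$ would be commensurable for all small
$r$. This is false, so $L_0$ and $L_1$ are not equivalent.}
\end{example}

\section{Optimality of the spectral conditions}

Let $Z$ be a linear vector field on $\R^n$, identified with its matrix,
with eigenvalues $\lambda_1,\dots,\lambda_n$. We say that a precontact
leaf {\em has type $Z$} if, at some point, an element $a$ of the isotropy
algebra with $\phi(a)=1$ acts on the normal space by a matrix conjugate
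to $Z$. Every precontact leaf has at least one type. Resonances are taken
with $\kappa=1$.

\begin{theorem}\label{optimal}
{\it i)} Every Dirac-Jacobi structure is finitely determined along each
of its leaves of type $Z$ if and only if the numbers
$\mathrm{Re}\,\lambda_i$ are all positive or all negative.

{\it ii)} Suppose that the $\lambda_i$ are real and that $k\geq1$. Every
Dirac-Jacobi structure is $k$-determined along each of its leaves of type
$Z$ if and only if the $\lambda_i$ are all positive or all negative and
there is no resonance of order greater than $k$.
\end{theorem}
\Proof The conditions are sufficient by Theorem \ref{main}, applied to
$a$ or to $-a$. Indeed, (\ref{res}) is unchanged when $\kappa$ and all
the $\lambda_i$ change sign.

For the converse, take $M=\mathbb T^q\times\R^n$,
$F=\mathbb T^q\times\{0\}$ and $\ell$ trivial. We describe structures by
their coefficients in (\ref{frame}), and write
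$\Gamma_\mu=\Gamma_\mu^i\p_i$. Let $L_0$ have $\Gamma_0=-Z$ and all other
coefficients zero. Then $F$ has type $Z$. The leaves of $L_0$ are the
products of $\mathbb T^q$ with the orbits of $Z$, and their 2-forms are
zero. In each case we will modify $L_0$ so as to obtain a structure that
is not even equivalent to it.

We use two standard integrability criteria. For $q=0$, a pair
$(\Gamma_0,\pi)=(-Z,\pi)$ defines a Dirac-Jacobi structure if $\pi$ is
Poisson and $\mathcal L_Z\pi=-\pi$ \cite{Wa}. For $\pi=0$, we get one if
the $\p_\mu+\Gamma_\mu$ span a subalgebroid of $D\ell$ on which $\Omega$
is closed. Note also that $f\,X\wedge Y$ is Poisson whenever $[X,Y]=0$.
Let $R=y^i\p_i$ be the Euler vector field.

{\it i)} Take $q=0$. Suppose first that some $\lambda_i$ has real part
zero. Then $Z$ has compact orbits other than the origin in every
neighbourhood of the origin. Replace $Z$ by $Z+fR$, where
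$f=\exp(-1/|y|^2)$. Its integral curves satisfy
$y(t)=\exp(\int_0^tf)\,e^{tZ}y(0)$. If $y(t)=y(0)\neq0$ with $t>0$, then
$Z$ has an eigenvalue with real part $-t^{-1}\int_0^tf$. This is
impossible for an orbit in a ball on which $f$ is smaller than all the
nonzero $|\mathrm{Re}\,\lambda_i|$. So the two structures have the same
infinite jet and inequivalent foliations.

Suppose next that $\mathrm{Re}\,\lambda_1>0>\mathrm{Re}\,\lambda_2$.
Choose nonzero complex linear functions $\xi_i$ with
$Z\xi_i=\lambda_i\xi_i$, and put
\[
u=|\xi_1|^{1/\mathrm{Re}\,\lambda_1},\qquad
v=|\xi_2|^{-1/\mathrm{Re}\,\lambda_2},\qquad f=v\,e^{-1/(uv)} .
\]
Extended by zero, $f$ is smooth and flat along $\{uv=0\}$, because the
derivatives of $u$ and $v$ are locally bounded by powers of $1/(uv)$.
Since $Zu=u$ and $Zv=-v$, we have $Zf=-f$. So $\pi=f\,Z\wedge R$ defines
a structure with the same infinite jet as $L_0$. As $Z$ is not scalar,
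$\pi$ is nonzero on a dense set. Thus this structure has leaves of
dimension two arbitrarily near the origin, whereas $L_0$ has none.

{\it ii)} By {\it i)} we may assume that the $\lambda_i$ are nonzero and
of the same sign. Let $(m,J)$ be a resonance of order $|m|>k$. Put
$f=\prod_l\xi_l^{m_l}$, where the $\xi_l$ are nonzero real linear
functions with $Z\xi_l=\lambda_l\xi_l$. The structures below agree with
$L_0$ to order $|m|-1\geq k$.

{\it a) $J=\{i,j\}$.} Take $q=0$. Let $u,w$ be a basis of a $Z$-invariant
plane with eigenvalues $\lambda_i,\lambda_j$, and put $\pi=f\,u\wedge w$.
The resonance says that $\mathcal L_Z\pi=-\pi$. Again there are leaves of
dimension at least two arbitrarily near the origin.

{\it b) $J=\{i\}$.} Take $q=1$, with $\mathbb T^1=\R/\mathbb Z$, and put
$\Gamma_1=fu$, where $u$ is an eigenvector for $\lambda_i$. The resonance
says that $[Z,fu]=0$. If $m_l>0$, then $|\lambda_l|<|\lambda_i|$, so
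$\xi_l(u)=0$. Hence the leaf through $(0,y)$ consists of the points
\[
\big(s\bmod1,\;e^{tZ}(y+sf(y)u)\big),\qquad (s,t)\in\R^2 .
\]
If it contains a loop of degree one over $\mathbb T^1$, then
$e^{tZ}(y+f(y)u)=y$ for some $t$. If $f(y)\neq0$, applying one of the
factors $\xi_l$ of $f$ gives $t=0$, and then $f(y)u=0$, a contradiction.
So there are leaves arbitrarily near $F$ without such a loop. For $L_0$,
the loops $\mathbb T^1\times\{y\}$ lie in leaves and fill a neighbourhood
of $F$, and an equivalence would preserve this property.

{\it c) $J=\emptyset$.} Take $q=2$ and $\Omega_{12}=-\Omega_{21}=f$. The
resonance says that $(\one-Z)f=0$, which is the closedness of $\Omega$.
If $f(y)\neq0$, then $Z(y)\neq0$, so the leaf containing
$\mathbb T^2\times\{y\}$ is l.c.p. On this torus its connection is
trivial and its 2-form is $f(y)\,dx^1\wedge dx^2$, which is not exact.
For a structure equivalent to $L_0$, the 2-forms of the l.c.p.\ leaves
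are $d_\nabla$-exact near $F$. This completes the proof.\QED

\end{document}
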